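\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\ca}{\mathbf{1}}
\newcommand{\res}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
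\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The sharp endpoint Korn estimate]{The endpoint Korn estimate in $\BV^{\A}$: sharp constants, all elliptic operators, and non-integrable gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caroccia recently showed that, for a first-order $\C$-elliptic operator $\A$, a map of bounded $\A$-variation with integrable approximate gradient has bounded variation. We prove that, among homogeneous constant-coefficient operators of any order $k$, this property characterizes $\R$-ellipticity, and we obtain the sharp estimate
\[
|D^ku|(\Omega)\le \|\nabla^k_{\ap}u\|_{L^1(\Omega)}+\kappa_\A^{-1}|\A^su|(\Omega),
\]
where $\kappa_\A$ is the ellipticity constant. It comes from a theorem with no integrability assumption: as the truncation level tends to infinity, a distributional derivative and the truncation of its pointwise counterpart differ by measures dominated by a multiple of $|\A^su|$. This holds for every pair of operators for which the pointwise derivative always exists, elliptic or not. We also determine which one-sided conditions can replace integrability, and for which elliptic operators the truncations always converge.
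\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $1<p<\infty$, Korn's inequality bounds the gradient of a compactly supported vector field in $L^p$ by its symmetric part. Ornstein \cite{Orn} showed that there is no such bound for $p=1$. Accordingly, $\BD$ is strictly larger than $\BV$; see \cite{CFM,CFI} for explicit constructions. Caroccia \cite[Theorem~1.1]{Car} has recently identified the obstruction. If $\A$ is a first-order $\C$-elliptic operator and $u\in\BV^\A(\Omega)$ has an integrable approximate gradient, then $u\in\BV(\Omega;V)$ and
\begin{equation}\label{eq:Car}
 |Du|(\Omega)\le C_{d,\A}\Big(|\A u|(\Omega)+\int_\Omega|\nabla_\ap u|\,dx\Big).
\end{equation}
His proof uses a Poincar\'e inequality and the finite dimensionality of the null-space of $\A$, which is equivalent to $\C$-ellipticity \cite{BDG}. Here we find the exact range of operators for which the result is true, its best constants, and the form it takes when the integrability assumption is dropped.

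\medskip
Let $V,W$ be Euclidean spaces and let $E$ be the space of $V$-valued symmetric $k$-tensors on $\R^d$, with the Hilbert--Schmidt norm. By an \emph{operator of order $k$} we always mean
\[
 \A u=A(D^ku),\qquad A\in\operatorname{Lin}(E,W).
\]
Its symbol is $\aA[\xi]v=A(v\otimes\xi^{\otimes k})$. Set
\[
 \Lambda:=\{v\otimes\xi^{\otimes k}:v\in V,\ \xi\in\R^d\},\qquad
 \kappa_\A:=\min_{|\xi|=|v|=1}|\aA[\xi]v|.
\]
The operator is \emph{$\R$-elliptic} if $\kappa_\A>0$. The space $\BV^\A(\Omega)$ consists of the maps $u\in W^{k-1,1}(\Omega;V)$ for which $\A u$ is a finite measure, and $\A^su$ is the singular part of this measure. We write $\BV^k$ when $\A=D^k$. The approximate gradient of $D^{k-1}u$ is denoted by $\nabla^k_\ap u$; it exists almost everywhere when $\A$ is $\R$-elliptic (Theorem~\ref{thm:diff}). Our first result is the following.

\begin{theorem}\label{thm:main}
Let $\A$ be an operator of order $k\ge1$ and let $\Omega\subset\R^d$ be a nonempty open set.
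\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\A$ is $\R$-elliptic, then every $u\in\BV^\A(\Omega)$ with $\nabla^k_\ap u\in L^1(\Omega;E)$ belongs to $\BV^k(\Omega)$, and
\begin{equation}\label{eq:main}
 |D^ku|(\Omega)\le\int_\Omega|\nabla^k_\ap u|\,dx+\frac1{\kappa_\A}|\A^su|(\Omega).
\end{equation}
Neither of the constants $1$ and $1/\kappa_\A$ can be lowered.
\item If $\A$ is not $\R$-elliptic, there is $u\in\BV^\A(\Omega)\setminus\BV^k_\loc(\Omega)$, smooth outside a closed null set, with $\nabla^k_\ap u\in L^1\cap L^\infty$.
\end{enumerate}
\end{theorem}

The newly covered operators include the trace-free symmetric gradient in the plane, the system $(\operatorname{div},\operatorname{curl})$ and the Laplacian, all of which have infinite-dimensional null-spaces. For the symmetric gradient $\mathcal E$ one has $\kappa_{\mathcal E}=1/\sqrt2$. The best constant in \eqref{eq:Car} is then $\sqrt2$ in every dimension, attained by a tangential jump across a hyperplane. Once $D^ku$ is known to be a measure, the value of the constant is a consequence of the rank-one theorem \cite{Alb,DPR}. The main work is to show that $D^ku$ is a measure.

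\medskip
We obtain this from a statement about \emph{all} maps of bounded $\A$-variation, which also treats one derivative at a time. Let $\B=B(D^k\,\cdot\,)$ be a second operator of order $k$, with $B\in\operatorname{Lin}(E,Z)$ and symbol $\bB$. With $u_\eps$ the mollification of $u$, define
\[
 \B_\ap u:=\lim_{\eps\downarrow0}\B u_\eps\qquad\text{locally in measure},
\]
whenever the limit exists. If $\A$ is $\R$-elliptic and $u\in\BV^\A_\loc$, this is simply $B(\nabla^k_\ap u)$. For a measurable function $F$ we write $[F]_t:=F\ca_{\{|F|\le t\}}$.

\begin{theorem}\label{thm:pairs}
Let $\A,\B$ be arbitrary operators of order $k$. Then $\B_\ap u$ exists for every $u\in\BV^\A(\R^d)$ if and only if, for some $N>0$,
\begin{equation}\label{eq:W}
 \|\B w\|_{L^{1,\infty}(\R^d)}\le N\|\A w\|_{L^1(\R^d)}\qquad\text{for all }w\in C^\infty_c(\R^d;V).
\end{equation}
In this case $\B_\ap u$ exists for every open set $\Omega$ and every $u\in\BV^\A_\loc(\Omega)$, and the following hold.
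\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\varphi\in C^\infty_c(\Omega;Z)$,
\begin{equation}\label{eq:pairs}
 \limsup_{t\to\infty}\Big|\langle\B u,\varphi\rangle-\int_\Omega[\B_\ap u]_t\cdot\varphi\,dx\Big|
 \le 46N\int_\Omega|\varphi|\,d|\A^su|.
\end{equation}
\item $\B u$ is a Radon measure if and only if $\B_\ap u\in L^1_\loc(\Omega;Z)$. If $Z=\R$, it suffices that the negative part of $\B_\ap u$ be locally integrable.
\end{enumerate}
If the rank of $\aA[\xi]$ is constant for $\xi\neq0$, then \eqref{eq:W} holds for some $N$ if and only if, for some $\gamma\ge0$,
\begin{equation}\label{eq:symbol}
 |\bB[\xi]v|\le\gamma\,|\aA[\xi]v|\qquad\text{for all }\xi\in\R^d,\ v\in V.
\end{equation}
Under these conditions $|\B^su|\le\gamma|\A^su|$ whenever $u\in\BV^\A_\loc(\Omega)$ and $\B u$ is a Radon measure.
\end{theorem}

Thus \eqref{eq:pairs} holds as soon as it can be formulated on $\BV^\A$. For $u\in\BD$, the theorem says that a single derivative $\partial_ju_i$ is a Radon measure exactly when the corresponding entry of $\nabla_\ap u$ has a locally integrable negative part, whatever the other entries do. In the plane, a $\BD$ map whose pointwise curl is bounded below by an integrable function lies in $\BV_\loc$. The next result describes all one-sided conditions of this type that are given by a cone.

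\begin{theorem}\label{thm:cone}
Let $\A$ be $\R$-elliptic of order $k$, let $\Omega\ne\emptyset$ be open, and let $\Gamma\subset E$ be a closed cone with vertex $0$, not necessarily convex. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every $u\in\BV^\A_\loc(\Omega)$ with $\dist(\nabla^k_\ap u,\Gamma)\in L^1_\loc(\Omega)$ belongs to $\BV^k_\loc(\Omega)$;
\item some linear form on $E$ is strictly positive on $(\Gamma\cap\ker A)\setminus\{0\}$.
\end{enumerate}
\end{theorem}

Integrability of $\nabla^k_\ap u$ is the case $\Gamma=\{0\}$.

\medskip
Finally, one may hope to turn \eqref{eq:pairs} into an identity, that is, into a Lebesgue decomposition of $D^ku$ valid outside $\BV^k$. Let $\pv\nabla^k_\ap u$ be the distributional limit of $[\nabla^k_\ap u]_t$ as $t\to\infty$, if it exists.

\begin{theorem}\label{thm:pv}
Let $\A$ be $\R$-elliptic of order $k$ and let $\Omega\neq\emptyset$ be open.
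\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pv\nabla^k_\ap u$ exists for every $u\in\BV^\A_\loc(\Omega)$ if and only if $A$ is injective on $\Lambda$. In this case
\[
 D^ku=\pv\nabla^k_\ap u+(A|_\Lambda)^{-1}\Big(\frac{d\A^su}{d|\A^su|}\Big)\,|\A^su|.
\]
\item Let $k=1$ and $u\in\BV^\A_\loc(\Omega)$. Suppose that $\A^su=A(g\otimes\nu)\,\Hd\res J$, where $J$ is a countably $\Hd$-rectifiable set with unit normal $\nu$ and $g:J\to V$ is Borel. Then, with no injectivity assumption, $\pv\nabla_\ap u$ exists and
\[
 Du=\pv\nabla_\ap u+g\otimes\nu\,\Hd\res J.
\]
\end{enumerate}
\end{theorem}

For $k=1$, the condition in (i) says that $\ker A$ contains no matrix of rank one or two. It holds for the trace-free gradient when $d\ge3$, and it fails for $\mathcal E$. Hence the principal value may fail to exist in $\BD$, while by (ii)
\[
 Du=\pv\nabla_\ap u+(u^+-u^-)\otimes\nu_u\,\Hd\res J_u\qquad\text{for every }u\in\mathrm{SBD}(\Omega).
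\]
This includes the $\mathrm{SBD}$ maps of \cite{CFI} that are not in $\BV$.

We do not claim that the constant $46N$ in \eqref{eq:pairs} is optimal, but it cannot be replaced by $\gamma$, even in $\BD$ (Remark~\ref{rmk:constant}). Without constant rank we have no algebraic description of \eqref{eq:W}, and \eqref{eq:symbol} is not sufficient (Remark~\ref{rmk:rank}).

\subsection{Sketch of the proof}
The key step, Proposition~\ref{prop:key}, is that \eqref{eq:W} by itself forces a cancellation:
\[
 \Big|\int_{\{|\B w|\le t\}}\B w\,dx\Big|\le10N\|\A w\|_{L^1}\qquad\text{for all }t>0,\ w\in C^\infty_c(\R^d;V).
\]
To see this, we add many independent random translates of $w$. On a large part of a big cube, $\B$ of the sum is close to a multiple of the truncated integral, and \eqref{eq:W} limits the size of this value. The bound passes to compactly supported maps of bounded $\A$-variation. Subtracting a mollification of the map removes the absolutely continuous part of $\A w$ from the right-hand side. Taking $w=\varphi u$ then gives \eqref{eq:pairs}, because the lower-order terms of $\B(\varphi u)$ integrate to $-\langle\B u,\varphi\rangle$. Neither a Poincar\'e inequality nor the null-space of $\A$ appears.

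Several ingredients have earlier sources. The weak-type estimate is also central in \cite{Car}. Integration by truncation in height is the idea of the $A$-integral, used for conjugate functions by Titchmarsh \cite{Tit} and Ul'yanov \cite{Uly} and for boundary values of harmonic functions by Aleksandrov \cite{Ale}. When $\A^su=0$, \eqref{eq:pairs} is an analogue of their results. Random translates come from Stein's work \cite{Ste}, and we combine them with the truncation proof of the weak law of large numbers. The necessity part of Theorem~\ref{thm:cone} rests on the convexity theorem of Kirchheim and Kristensen \cite{KK}. The counterexample in Theorem~\ref{thm:pv} is a staircase laminate of the type used in \cite{CFM,CFI}.

\subsection{AI content disclosure}
This note, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\section{Preliminaries}

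\subsection{General notation}
We take $d\ge2$. The Lebesgue measure is $\Ld$, we abbreviate $|U|:=\Ld(U)$, and $Q:=(0,1)^d$. We fix a standard mollifier $\varrho$ and write $f_\eps:=f*\varrho_\eps$ for functions and measures. A vector-valued distribution tested against a scalar function gives a vector. If $P$ is a unit vector, $\pi_P$ is the orthogonal projection onto $P^\perp$. The quantity
\[
 \|F\|_{L^{1,\infty}}:=\sup_{t>0}t\,|\{|F|>t\}|
\]
satisfies the triangle inequality up to a factor $2$. Norms with no indicated domain are taken on $\R^d$.

\subsection{Maps of bounded $\A$-variation}
For smooth scalar $\varphi$ we have
\[
 \A(\varphi u)=\varphi\,\A u+[\A,\varphi]u,
\]
where $[\A,\varphi]$ has order at most $k-1$ and smooth coefficients supported in $\supp\nabla\varphi$. Therefore, if $u\in\BV^\A_\loc(\Omega)$ and $\varphi\in C^\infty_c(\Omega)$, then $\varphi u\in\BV^\A(\R^d)$ and $\A^s(\varphi u)=\varphi\,\A^su$.

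The next result is due to Gmeineder and Rai\c t\u a \cite{GR} for $k=1$ and to Rai\c t\u a in general. It builds on \cite{ABC}, and it localizes by the product rule above.

\begin{theorem}[{\cite[Lemma~2.4 and its proof]{Rai}}]\label{thm:diff}
Let $\A$ be $\R$-elliptic of order $k$ and $u\in\BV^\A_\loc(\Omega)$. Then $D^{k-1}u$ is $L^1$-differentiable almost everywhere, and $D^ku_\eps\to\nabla^k_\ap u$ almost everywhere.
\end{theorem}

In particular $\B_\ap u=B(\nabla^k_\ap u)$ in this situation. In general, $\B_\ap$ is linear and local. If $\B u$ is a Radon measure, then $\B_\ap u$ exists and is the density of its absolutely continuous part, by Lebesgue's differentiation theorem.

\section{Technical tools}

\subsection{Truncations}
For a measurable set $K$ and a measurable function $F$ put
\[
 \tau(F;K):=\limsup_{t\to\infty}t\,|\{x\in K:|F(x)|>t\}|.
\]

\begin{lemma}\label{lem:trunc}
Let $h\in L^1(K)$ and let $\varphi$ be a scalar measurable function with $|\varphi|\le1$. Then $\tau(F+h;K)=\tau(F;K)$, and
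\begin{align}
 \limsup_{t\to\infty}\big\|[F+h]_t-[F]_t-h\big\|_{L^1(K)}&\le6\,\tau(F;K),\label{eq:truncsum}\\
 \limsup_{t\to\infty}\big\|[\varphi F]_t-\varphi[F]_t\big\|_{L^1(K)}&\le\tau(F;K).\label{eq:truncprod}
\end{align}
\end{lemma}

\begin{proof}
We have $\tau(h;K)=0$ and $[h]_t\to h$ in $L^1(K)$. The inclusion
\[
 \{|F+h|>t\}\subset\{|F|>(1-\delta)t\}\cup\{|h|>\delta t\},\qquad 0<\delta<1,
\]
gives $\tau(F+h;K)\le\tau(F;K)$, and equality follows by symmetry. The function $[F+h]_t-[F]_t-[h]_t$ is bounded by $3t$ and vanishes where $|F|,|h|\le t/2$. This gives \eqref{eq:truncsum}. The function in \eqref{eq:truncprod} vanishes where $|F|\le t$ and is bounded by $t$ elsewhere.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(\sigma_t)_{t>0}$ be vector-valued distributions on $\Omega$ and let $\mu\ge0$ be a Radon measure. Suppose that
\[
 \limsup_{t\to\infty}|\langle\sigma_t,\varphi\rangle|\le\mu(\supp\varphi)\qquad\text{for all }\varphi\in C^\infty_c(\Omega)\text{ with }|\varphi|\le1.
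\]
Then every sequence $t_j\to\infty$ has a subsequence along which $\sigma_{t_j}$ converges in distributions. Every such limit point $\sigma$ is a Radon measure with $|\sigma|\le\mu$.
\end{lemma}

\begin{proof}
The sequence $\sigma_{t_j}$ is bounded on each test function. The Banach--Steinhaus theorem and a diagonal argument give a convergent subsequence. A limit point satisfies $|\langle\sigma,\varphi\rangle|\le\|\varphi\|_\infty\,\mu(\supp\varphi)$, so it is a Radon measure. Shrinking cut-off functions to a compact set $K$ gives $|\sigma(K)|\le\mu(K)$. By inner regularity the same holds for all relatively compact Borel sets, and hence $|\sigma|\le\mu$.
\end{proof}

\subsection{$L^{1,\infty}$ estimates from multipliers}
We use the H\"ormander--Mikhlin theorem \cite[Theorem~6.2.7]{Gra} in the following form. If $m$ is matrix-valued, smooth and $0$-homogeneous on $\R^d\setminus\{0\}$, then the Fourier multiplier $T_m$ satisfies
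\begin{equation}\label{eq:HM}
 \|T_mf\|_{L^{1,\infty}}\le C\|m\|_{C^d(\mathbb S^{d-1})}\|f\|_{L^1},\qquad f\in C^\infty_c,
\end{equation}
where $C$ depends only on the dimensions.

\begin{lemma}\label{lem:CR}
Suppose that $\aA[\xi]$ has constant rank and $\ker\aA[\xi]\subset\ker\bB[\xi]$ for $\xi\neq0$. Then \eqref{eq:W} and \eqref{eq:symbol} hold for some $N$ and $\gamma$.
\end{lemma}

\begin{proof}
By constant rank, the Moore--Penrose inverse $\aA[\xi]^\dagger$ is smooth for $\xi\ne0$. Thus $m(\xi):=\bB[\xi]\aA[\xi]^\dagger$ is smooth and $0$-homogeneous. The inclusion of the kernels gives $\bB[\xi]=m(\xi)\aA[\xi]$. This proves \eqref{eq:symbol} and shows that $\B w=T_m\A w$, so that \eqref{eq:HM} applies.
\end{proof}

The following refinement is needed only for Theorem~\ref{thm:pv}.

\begin{lemma}\label{lem:small}
Let $\A$ be $\R$-elliptic, with $A$ injective on $\Lambda$. Let $M\in\Lambda$ be such that $P:=AM$ has norm one, and set $BX:=X-(P\cdot AX)M$. For every $\delta>0$ there is $C_\delta$, depending also on $\A$ and $M$, such that
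\[
 \|\B w\|_{L^{1,\infty}}\le\delta\|\A w\|_{L^1}+C_\delta\|\pi_P\A w\|_{L^1}\qquad\text{for all }w\in C^\infty_c(\R^d;V).
\]
\end{lemma}

\begin{proof}
Choose coordinates $\xi=(\xi',\xi_d)$ in which $M=v\otimes e_d^{\otimes k}$. Let $m=\bB\aA^\dagger$ as above and $n(\xi):=m(\xi)P$. The function $n$ is smooth, even and $0$-homogeneous, and $n(e_d)=BM=0$.

Let $q(\xi)$ be the orthogonal projection of $P$ onto $(\operatorname{im}\aA[\xi])^\perp$. It is smooth and $0$-homogeneous. It does not vanish outside $\R e_d$, since $P=\aA[\xi]v'$ forces $v'\otimes\xi^{\otimes k}=M$. Write $\A w=gP+r$ with $r=\pi_P\A w$. Since $q\cdot\widehat{\A w}=0$ and $q\cdot P=|q|^2$, we have $|q|^2\hat g=-q\cdot\hat r$.

Take $\beta\in C^\infty_c(\R^{d-1})$ equal to $1$ near $0$. For $\theta>0$ let $\chi_\theta(\xi):=\beta(\xi'/(\theta\xi_d))$, extended by zero where $\xi_d=0$. Then
\[
 \widehat{\B w}=\chi_\theta\,n\,\hat g+\Big(m-(1-\chi_\theta)\frac{n\otimes q}{|q|^2}\Big)\hat r.
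\]
For each $\theta$, \eqref{eq:HM} applies to the second multiplier. The weak $(1,1)$ norm of the first is unchanged by the linear substitution $\xi=(\theta\zeta',\zeta_d)$, which turns it into
\[
 \beta(\zeta'/\zeta_d)\,n(\theta\zeta'/\zeta_d,1).
\]
Since $n(e_d)=0$, this tends to $0$ in $C^d(\mathbb S^{d-1})$ as $\theta\to0$. It remains to fix $\theta$ small and to note that $|g|\le|\A w|$.
\end{proof}

\subsection{Convergence of mollified derivatives}

\begin{lemma}\label{lem:exist}
Assume \eqref{eq:W}. Then $\B_\ap u$ exists for every $u\in\BV^\A_\loc(\Omega)$, and
\begin{equation}\label{eq:leibniz}
 \B_\ap(\varphi u)=\varphi\,\B_\ap u+[\B,\varphi]u\qquad\text{for all }\varphi\in C^\infty_c(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
For existence we may assume, by locality, that $u\in\BV^\A(\R^d)$ has compact support. Write $\A u=f\Ld+\A^su$ and fix $\eta>0$. Choose a compact null set $K$ with $|\A^su|(\R^d\setminus K)<\eta$. Choose a smooth $\chi:\R^d\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact set of measure less than $\eta$. For $z:=u_\eps-u_\delta$, with $\eps,\delta$ small,
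\[
 \|\A(\chi z)\|_{L^1}\le\|f_\eps-f_\delta\|_{L^1}+2\eta+C_\chi\|z\|_{W^{k-1,1}}.
\]
Applying \eqref{eq:W} to $\chi z$, we get for every $s>0$
\[
 \limsup_{\eps,\delta\downarrow0}|\{|\B u_\eps-\B u_\delta|>s\}|\le\eta+2N\eta/s.
\]
Since $\eta$ is arbitrary, $\B u_\eps$ is Cauchy in measure.

To prove \eqref{eq:leibniz}, put $z^\eps:=(\varphi u)_\eps-\varphi u_\eps\in C^\infty_c(\R^d;V)$. Then
\[
 \A z^\eps=\big((\varphi\A u)_\eps-\varphi(\A u)_\eps\big)+\big(([\A,\varphi]u)_\eps-[\A,\varphi]u_\eps\big).
\]
The first bracket is $O(\eps)$ in $L^1$ because $\varphi$ is Lipschitz. The second tends to $0$ in $L^1$ because $u\in W^{k-1,1}_\loc$. By \eqref{eq:W},
\[
 \B z^\eps=\B(\varphi u)_\eps-\varphi\,\B u_\eps-[\B,\varphi]u_\eps
\]
tends to $0$ in measure, which is \eqref{eq:leibniz}.
\end{proof}

The converse follows the method of \cite{Ste}.

\begin{lemma}\label{lem:stein}
If $\B_\ap u$ exists for every $u\in\BV^\A(\R^d)$, then \eqref{eq:W} holds for some $N$.
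\end{lemma}

\begin{proof}
With $\|u\|:=\|u\|_{W^{k-1,1}}+|\A u|(\R^d)$, the space $\BV^\A(\R^d)$ is a Banach space. The linear maps $u\mapsto\B u_{1/n}|_Q$ are continuous for convergence in measure, and they converge for each $u$. By the Banach--Steinhaus theorem their limit is continuous. Hence there is $C$ such that
\[
 |\{x\in Q:|\B u(x)|>C\|u\|\}|\le\tfrac14\qquad\text{for all }u\in C^\infty_c(\R^d;V).
\]
Fix $\chi\in C^\infty_c(\R^d)$ equal to $1$ on $Q$. If $z$ is smooth and $\mathbb Z^d$-periodic, the maps $u^j:=j^{-k}\chi\,z(j\,\cdot)$, $j\in\mathbb N$, satisfy $\|u^j\|\to\|\chi\|_{L^1}\|\A z\|_{L^1(Q)}$. Moreover $\B u^j$ and $\B z$ have the same distribution on $Q$. So, with $C':=C\|\chi\|_{L^1}$,
\begin{equation}\label{eq:periodic}
 |\{x\in Q:|\B z(x)|>t\}|>\tfrac14\quad\Longrightarrow\quad t\le C'\|\A z\|_{L^1(Q)}.
\end{equation}

By scaling it suffices to prove \eqref{eq:W} for $w\in C^\infty_c(Q;V)$. Suppose $\alpha:=|\{|\B w|>t\}|>0$ and let $n:=\lceil1/\alpha\rceil\le2/\alpha$. Extend $w$ periodically and set $z:=\sum_{i=1}^n\epsilon_iw(\cdot-y_i)$, with independent uniformly distributed signs $\epsilon_i$ and points $y_i\in Q$. Fix $x$. With probability $1-(1-\alpha)^n>\frac12$ there is an index $i$ with $|\B w(x-y_i)|>t$. In that event $|\B z(x)|>t$ for at least one of the two values of $\epsilon_i$. By Fubini's theorem, some realization of $z$ satisfies the hypothesis of \eqref{eq:periodic}. Thus $t\le C'n\|\A w\|_{L^1(Q)}$, and so $t\alpha\le2C'\|\A w\|_{L^1(Q)}$.
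\end{proof}

\subsection{Laminates}
The two standard facts below are used only in the necessity parts of Theorems~\ref{thm:cone} and~\ref{thm:pv}.

\begin{lemma}\label{lem:lam}
Let $X=\lambda X'+(1-\lambda)X''$ with $0<\lambda<1$ and $X'-X''\in\Lambda$. Let $U$ be bounded and open, and $0<\eta<1$. There are $w\in C^\infty_c(U;V)$ and disjoint open sets $U',U''\Subset U$ such that $X+D^kw=X'$ on $U'$, $X+D^kw=X''$ on $U''$, and
\begin{gather*}
 |U'|=(1-\eta)\lambda|U|,\qquad |U''|=(1-\eta)(1-\lambda)|U|,\\
 |D^kw|\le|X'-X''|+1,\qquad\|w\|_{C^{k-1}}\le\eta.
\end{gather*}
\end{lemma}

\begin{proof}
Write $X'-X''=v\otimes\xi^{\otimes k}$ with $|\xi|=1$. Take a smooth $1$-periodic function $h$ with mean zero and $|h|\le1$, equal to $1-\lambda$ and to $-\lambda$ on intervals of lengths close to $\lambda$ and $1-\lambda$ respectively. Let $H$ be periodic with $H^{(k)}=h$. Let $\chi\in C^\infty_c(U;[0,1])$ equal $1$ on an open set of almost full measure. For large $j$, the map $w(x)=j^{-k}\chi(x)H(jx\cdot\xi)v$ has the required properties with open sets of larger measure than prescribed. Shrink these sets to obtain $U'$ and $U''$.
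\end{proof}

\begin{lemma}[Kirchheim--Kristensen]\label{lem:KK}
Let $f:E\to\R$ be Lipschitz and positively $1$-homogeneous, with $\int f(D^kw)\,dx\ge0$ for all $w\in C^\infty_c(\R^d;V)$. Then $f$ has a linear minorant.
\end{lemma}

\begin{proof}
Set $\tilde f(X):=\inf\{\int_Qf(X+D^kw)\,dx:w\in C^\infty_c(Q;V)\}\le f(X)$. Since $\tilde f(0)=0$ and $f$ is Lipschitz, $\tilde f$ is finite. It is also positively $1$-homogeneous. Apply Lemma~\ref{lem:lam} with $U=Q$, almost fill $U'$ and $U''$ with finitely many disjoint cubes, and add in these cubes rescaled almost minimizers for $\tilde f(X')$ and $\tilde f(X'')$. Letting the errors tend to zero gives $\tilde f(X)\le\lambda\tilde f(X')+(1-\lambda)\tilde f(X'')$.

By \cite[Theorem~1.1]{KK}, a real-valued positively $1$-homogeneous function that is convex along all lines with directions in a spanning symmetric cone has a supporting linear minorant at each point of that cone. Since $\Lambda$ spans $E$, this applies to $\tilde f$.
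\end{proof}

\section{Cancellation and control of the truncated derivative}

We now prove the estimate on which all four theorems rest.

\begin{proposition}[Bounded truncated integrals]\label{prop:key}
Assume \eqref{eq:W}, and let $w\in\BV^\A(\R^d)$ have compact support. Then $\|\B_\ap w\|_{L^{1,\infty}}\le N|\A w|(\R^d)$ and
\begin{equation}\label{eq:key}
 \Big|\int_{\R^d}[\B_\ap w]_t\,dx\Big|\le10N|\A w|(\R^d)\qquad\text{for every }t>0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $w\in C^\infty_c(\R^d;V)$. We may assume $a:=N\|\A w\|_{L^1}>0$, since otherwise $\B w=0$. Put
\[
 g:=[\B w]_t,\qquad m:=\int g\,dx,\qquad\lambda:=\frac t{8a}.
\]
By \eqref{eq:W},
\[
 |\{|\B w|>t\}|\le\frac at,\qquad\int|g|^2\,dx\le\int_0^t2s\,\frac as\,ds=2at.
\]
For $n\in\mathbb N$, let $Q_n$ be a cube of volume $n/\lambda$ and let $Q_n':=\{x:x-\supp w\subset Q_n\}$. Then $|Q_n'|/|Q_n|\to1$. Let $y_1,\dots,y_n$ be independent and uniformly distributed in $Q_n$, and define
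\[
 z(x):=\sum_{i=1}^nw(x-y_i),\qquad S(x):=\sum_{i=1}^ng(x-y_i).
\]
For $x\in Q_n'$ we have $\mathbb E\,S(x)=\lambda m$. Independence and a union bound give, respectively,
\[
 \mathbb E\,|S(x)-\lambda m|^2\le\lambda\int|g|^2\,dx\le\frac{t^2}4,
 \qquad
 \mathbb P\big(\B z(x)\ne S(x)\big)\le\lambda\,|\{|\B w|>t\}|\le\frac18.
\]
By Chebyshev's inequality, $|\B z(x)-\lambda m|<t$ with probability at least $\frac58$. By Fubini's theorem, there is a choice of $y_1,\dots,y_n$ for which
\[
 |\{|\B z|>\lambda|m|-t\}|\ge\tfrac58|Q_n'|.
\]
If $\lambda|m|\le t$, then $|m|\le8a$. Otherwise we apply \eqref{eq:W} to $z$ and find
\[
 \tfrac58|Q_n'|\,(\lambda|m|-t)\le N\|\A z\|_{L^1}\le na=\lambda a|Q_n|.
\]
Letting $n\to\infty$ gives $|m|\le8a+\frac85a\le10a$.

For general $w$, we have $\|\A w_\eps\|_{L^1}\le|\A w|(\R^d)$. By Lemma~\ref{lem:exist}, $\B w_\eps\to\B_\ap w$ almost everywhere along a sequence, with supports in a fixed compact set. The weak-$L^1$ bound follows from Fatou's lemma. Dominated convergence gives \eqref{eq:key} whenever $|\{|\B_\ap w|=t\}|=0$, hence for all but countably many $t$. The integral is right-continuous in $t$, so \eqref{eq:key} holds for all $t>0$.
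\end{proof}

\begin{proposition}[Local estimate]\label{prop:local}
Assume \eqref{eq:W}. Let $u\in\BV^\A_\loc(\Omega)$, $F:=\B_\ap u$ and $\sigma_t:=\B u-[F]_t\Ld$. For every compact $K\subset\Omega$ and every $\varphi\in C^\infty_c(\Omega)$ with $|\varphi|\le1$,
\begin{align}
 \tau(F;K)&\le2N|\A^su|(K),\label{eq:tail}\\
 \limsup_{t\to\infty}|\langle\sigma_t,\varphi\rangle|&\le46N|\A^su|(\supp\varphi).\label{eq:local}
\end{align}
In particular, every limit point $\sigma$ of $\sigma_t$ is a Radon measure with $|\sigma|\le46N|\A^su|$.
\end{proposition}

\begin{proof}
\emph{Step 1: removal of the absolutely continuous part.}
Let $w\in\BV^\A(\R^d)$ have compact support. Write $\A w=f\Ld+\A^sw$, and set $G:=\B_\ap w$ and $s:=|\A^sw|(\R^d)$. We have $\B_\ap(w-w_\delta)=G-\B w_\delta$ and
\[
 |\A(w-w_\delta)|(\R^d)\le s_\delta:=2s+\|f-f_\delta\|_{L^1}.
\]
The function $\B w_\delta$ is integrable and has integral zero. Proposition~\ref{prop:key} for $w-w_\delta$ and Lemma~\ref{lem:trunc} with $h=\B w_\delta$ give
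\[
 \tau(G;\R^d)\le Ns_\delta,\qquad\limsup_{t\to\infty}\Big|\int[G]_t\,dx\Big|\le(10+6)Ns_\delta.
\]
Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:step1}
 \tau(G;\R^d)\le2Ns,\qquad\limsup_{t\to\infty}\Big|\int[G]_t\,dx\Big|\le32Ns.
\end{equation}

\emph{Step 2: localization.}
Take $w=\psi u$, where $\psi\in C^\infty_c(\Omega;[0,1])$ equals $1$ near $K$. Then $G=F$ on $K$, so $\tau(F;K)\le2N\int\psi\,d|\A^su|$. Shrinking $\supp\psi$ to $K$ proves \eqref{eq:tail}.

Now take $w=\varphi u$ and $K=\supp\varphi$, so that $s\le|\A^su|(K)$. By \eqref{eq:leibniz}, $G=\varphi F+h$, where $h:=[\B,\varphi]u$ is integrable and supported in $K$. The compactly supported distribution $\B(\varphi u)=\varphi\B u+h$ annihilates constants. Hence $\int h\,dx=-\langle\B u,\varphi\rangle$, and
\[
 -\langle\sigma_t,\varphi\rangle=\int_K\big(\varphi[F]_t+h\big)\,dx.
\]
By Lemma~\ref{lem:trunc} and \eqref{eq:tail},
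\[
 \limsup_{t\to\infty}\big\|[G]_t-\varphi[F]_t-h\big\|_{L^1(K)}\le6\tau(\varphi F;K)+\tau(F;K)\le14N|\A^su|(K).
\]
Together with \eqref{eq:step1} this proves \eqref{eq:local}. The last assertion follows from Lemma~\ref{lem:limit}.
\end{proof}

For the sharp constants we need the following case of the theorem of De Philippis and Rindler \cite{DPR}, which contains Alberti's rank-one theorem \cite{Alb}. Arroyo-Rabasa and Aussedat \cite{AA} recently derived the constant rank case of that theorem from weak-$L^1$ estimates through quasiconvex integrands. We include the short deduction from Proposition~\ref{prop:local}.

\begin{lemma}\label{lem:polar}
Let $\cG=G(D^k\,\cdot\,)$ have constant rank and let $u\in\BV^{\cG}_\loc(\Omega)$. Then $p:=d\cG^su/d|\cG^su|$ belongs to $G(\Lambda)$ at $|\cG^su|$-almost every point.
\end{lemma}

\begin{proof}
Let $P\notin G(\Lambda)$ be a unit vector. The symbols of $\pi_P\cG$ and $\cG$ have the same kernels, so the pair $(\pi_P\cG,\cG)$ satisfies \eqref{eq:W} by Lemma~\ref{lem:CR}. For this pair $\sigma_t\to\cG^su$. Proposition~\ref{prop:local} gives $|\cG^su|\le C_P|\pi_P\cG^su|$, that is, $C_P|\pi_Pp|\ge1$ almost everywhere. Thus $p$ almost everywhere avoids an open neighbourhood of $P$. Countably many of these neighbourhoods cover the unit vectors outside $G(\Lambda)$.
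\end{proof}

\section{Proof of the main theorems}

\subsection{General pairs and the sharp estimate}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The assertions on the existence of $\B_\ap u$ are Lemmas~\ref{lem:exist} and~\ref{lem:stein}. Assume \eqref{eq:W}, and let $F$ and $\sigma_t$ be as in Proposition~\ref{prop:local}.

To prove (i), choose $t_j\to\infty$ realizing the upper limit. By Lemma~\ref{lem:limit} we may assume that $\sigma_{t_j}\to\sigma$, and then $|\sigma|\le46N|\A^su|$ gives \eqref{eq:pairs}.

For (ii), if $\B u$ is a Radon measure, then $F$ is its density and is locally integrable. Conversely, if $F\in L^1_\loc$, then $\sigma_t\to\B u-F\Ld$, which is therefore a Radon measure. Finally let $Z=\R$ and $F^-\in L^1_\loc$. For every test function $\varphi\ge0$,
\[
 \int\varphi\,[F^+]_t\,dx\le\int\varphi\,[F]_t\,dx+\int\varphi F^-\,dx,
\]
and the right-hand side stays bounded as $t\to\infty$ by (i). Monotone convergence gives $F^+\in L^1_\loc$.

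Now let $\A$ have constant rank. By Lemma~\ref{lem:CR}, the equivalence of \eqref{eq:W} and \eqref{eq:symbol} follows once we know that each implies $\ker\aA[\xi]\subset\ker\bB[\xi]$. For \eqref{eq:symbol} this is clear. Assume \eqref{eq:W}, and let $\aA[\xi]v=0$ with $|\xi|=1$. Take $u(x)=h(x\cdot\xi)v$ with $h^{(k-1)}=\ca_{(0,\infty)}$. Then $\A u=0$ and $\B_\ap u=0$. By (i), $\B u=\bB[\xi]v\,\Hd\res\xi^\perp$ vanishes, so $\bB[\xi]v=0$.

Lastly, assume \eqref{eq:symbol} and let $\B u$ be a Radon measure. The symbol of $\cG:=(\A,\B)$ has the same kernels as that of $\A$, so $\cG$ has constant rank. By Lemma~\ref{lem:polar}, the polar of $\cG^su$ has the form $(AM,BM)$ with $M\in\Lambda$ almost everywhere. Since $|BM|\le\gamma|AM|$, we get $|\B^su|\le\gamma|\A^su|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $\R$-elliptic operator has constant rank and satisfies \eqref{eq:symbol} with $\B=D^k$ and $\gamma=1/\kappa_\A$. By Theorems~\ref{thm:diff} and~\ref{thm:pairs}, $D^ku$ is a Radon measure with density $\nabla^k_\ap u$ and with singular part bounded by $\kappa_\A^{-1}|\A^su|$. This proves \eqref{eq:main}.

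For the remaining claims assume $0\in\Omega$. Choose unit vectors $\xi,v$ with $|\aA[\xi]v|=\kappa_\A$, and $\chi\in C^\infty_c(\Omega)$ equal to $1$ near $0$. Consider
\[
 u(x)=\chi(x)\,h(x\cdot\xi)\,v.
\]
If $\kappa_\A>0$, take $h(s)=s^{k-1}\ca_{(0,\infty)}(s)/(k-1)!$. The singular part of $D^ku$ is $\chi\,v\otimes\xi^{\otimes k}\,\Hd\res\xi^\perp$. So \eqref{eq:main} is an equality in which both terms on the right are positive, and neither constant can be lowered.

If $\kappa_\A=0$, let $h^{(k-1)}$ be the characteristic function of $\bigcup_{j\ge1}(\frac1{2j+1},\frac1{2j})$. Since $\A$ annihilates $h(x\cdot\xi)v$, the distribution $\A u$ is a bounded function with compact support. The map $u$ is smooth outside a closed countable union of hyperplanes, and $\nabla^k_\ap u$ is bounded with compact support. However, $D^{k-1}u$ has infinite variation in every neighbourhood of $0$.
\end{proof}

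\begin{remark}\label{rmk:rank}
Constant rank is not necessary for \eqref{eq:W}. For example, \eqref{eq:W} holds for $\A=\partial_1^2+\partial_2^2$ and $\B=\partial_1\partial_2$ on $\R^3$, by the planar estimate and Fubini's theorem. On the other hand, \eqref{eq:symbol} alone is not sufficient. On $\R^2_x\times\R^2_y$ it holds for $\A=\Delta_x\Delta_y$ and $\B=\partial_{x_1}\partial_{x_2}\partial_{y_1}\partial_{y_2}$. Let $g$ be $\log|\cdot|$ times a cut-off function equal to $1$ near $0$, and let $w=g_\eps(x)g_\eps(y)$. Then $\|\A w\|_{L^1}$ is bounded as $\eps\to0$. Near the origin, $\B w$ converges almost everywhere to $4x_1x_2y_1y_2|x|^{-4}|y|^{-4}$, whose superlevel sets have measure of order $t^{-1}\log t$.
\end{remark}

\subsection{One-sided conditions}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The function $H(X):=|AX|+\dist(X,\Gamma)$ is Lipschitz and positively $1$-homogeneous, and its zero set is $\Gamma\cap\ker A$.

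Assume (b), and scale the linear form $\ell$ so that $\ell\ge2$ on the unit vectors of $\Gamma\cap\ker A$. Then $H$ is positive on the compact set $\{|X|=1,\ \ell(X)\le1\}$. Hence, for some $C$,
\begin{equation}\label{eq:coercive}
 |X|\le\ell(X)+CH(X)\qquad\text{for all }X\in E.
\end{equation}
Let $u$ be as in (a) and $F:=\nabla^k_\ap u$. Since $AF$ is the density of $\A u$, we have $H(F)\in L^1_\loc$. By \eqref{eq:coercive}, the negative part of $\ell(F)$ is locally integrable. Theorem~\ref{thm:pairs}(ii) with $B=\ell$ gives $\ell(F)\in L^1_\loc$. Then $F\in L^1_\loc$ by \eqref{eq:coercive}, and Theorem~\ref{thm:main} gives $u\in\BV^k_\loc(\Omega)$.

Assume (a). We claim that $\int|D^kw|\,dx\le C\int H(D^kw)\,dx$ for some $C$ and all $w\in C^\infty_c(\R^d;V)$. Suppose not. Take disjoint balls $U_j\subset\Omega$ of radii at most $2^{-j}$, converging to a point of $\Omega$. By translation and scaling there are $w_j\in C^\infty_c(U_j;V)$ with
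\[
 \int|D^kw_j|\,dx=1,\qquad\int H(D^kw_j)\,dx\le2^{-j}.
\]
Poincar\'e's inequality gives $\|w_j\|_{W^{k-1,1}}\le C2^{-j}$. Therefore $u:=\sum_jw_j$ lies in $\BV^\A(\Omega)$ and $\dist(\nabla^k_\ap u,\Gamma)\in L^1$. But $\nabla^k_\ap u\notin L^1_\loc$, so $u\notin\BV^k_\loc$. This contradicts (a) and proves the claim.

By Lemma~\ref{lem:KK}, $CH-|\cdot|$ has a linear minorant $-\ell$. This is \eqref{eq:coercive}, which implies (b).
\end{proof}

\subsection{Principal values}

\begin{proof}[Proof of Theorem~\ref{thm:pv}]
Write $F:=\nabla^k_\ap u$, $\sigma_t:=D^ku-[F]_t\Ld$, $\mu:=|\A^su|$ and $p:=d\A^su/d\mu$. Let $N$ be the constant in \eqref{eq:W} for the pair $(\A,D^k)$.

\smallskip
\emph{Step 1: the identity when $A$ is injective on $\Lambda$.}
By ellipticity, $\{M\in\Lambda:|AM|=1\}$ is compact. So is its image $\Sigma$ under $A$, and $\Phi:=(A|_\Lambda)^{-1}$ is continuous on $\Sigma$. By Lemma~\ref{lem:polar}, $p\in\Sigma$ $\mu$-almost everywhere. By Proposition~\ref{prop:local}, every limit point of $\sigma_t$ has the form $S\mu$ with $S$ bounded. In view of the compactness in Lemma~\ref{lem:limit}, it suffices to show that $S=\Phi(p)$.

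Fix $P\in\Sigma$ and $\delta>0$. Let $M:=\Phi(P)$, and let $B$ and $C_\delta$ be as in Lemma~\ref{lem:small}. With $\A_\delta:=(\delta\A,C_\delta\pi_P\A)$, the pair $(\A_\delta,\B)$ satisfies \eqref{eq:W} with constant $2$, and
\[
 |\A_\delta^su|\le\mu_\delta:=(\delta+C_\delta|\pi_Pp|)\,\mu.
\]
Put $h:=(P\cdot AF)M\in L^1_\loc$. Then $F=BF+h$ and $D^ku=\B u+h\Ld+(P\cdot p)M\mu$. Thus
\[
 \sigma_t-(P\cdot p)M\mu=\big(\B u-[BF]_t\Ld\big)-\big([BF+h]_t-[BF]_t-h\big)\Ld.
\]
Test with a scalar $\varphi$ such that $|\varphi|\le1$. By Proposition~\ref{prop:local} for $(\A_\delta,\B)$ and by \eqref{eq:truncsum}, the upper limit of the norm of the result is at most $(92+24)\mu_\delta(\supp\varphi)$. Lemma~\ref{lem:limit} now yields
\[
 |S-(P\cdot p)\Phi(P)|\le116\,(\delta+C_\delta|\pi_Pp|)\qquad\mu\text{-a.e.}
\]
By continuity, $P$ has a neighbourhood $O_P$ in $\Sigma$ such that $|S-\Phi(p)|\le117\delta$ almost everywhere on $\{p\in O_P\}$. Finitely many such neighbourhoods cover $\Sigma$. Letting $\delta\to0$ gives $S=\Phi(p)$.

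\smallskip
\emph{Step 2: a counterexample when $A$ is not injective on $\Lambda$.}
Let $M_0\ne M_1$ belong to $\Lambda$, with $AM_0=AM_1=:P$. Define
\[
 M_{n+2}:=M_n,\qquad s_0:=1,\quad s_1:=8,\quad s_{n+2}:=4s_n.
\]
For $n\ge1$ set
\begin{gather*}
 X_n:=s_nM_n+s_{n-1}M_{n-1},\qquad R_n:=s_n(M_n-M_{n-1}),\\
 a_n:=\frac1{s_{n-1}+s_n},\qquad b_n:=a_n-a_{n+1}=\frac2{9s_n}.
\end{gather*}
With $Y:=\frac29(M_1-M_0)$, a direct computation gives
\begin{gather*}
 a_nX_n=a_{n+1}X_{n+1}+b_nR_n,\qquad X_{n+1}-R_n=(s_n+s_{n+1})M_{n+1}\in\Lambda,\\
 a_nAX_n=P,\qquad AR_n=0,\qquad b_nR_n=(-1)^{n+1}Y.
\end{gather*}

We work on $\R^d$; a translation and a dilation move the example into $\Omega$. Fix a small $\eta>0$. Start from a ball $U_1$ of volume $a_1$ and a polynomial $u^1$ with $D^ku^1=X_1$. Suppose that $u^n$ is smooth and that $D^ku^n=X_n$ on an open set $U_n$. Apply Lemma~\ref{lem:lam} in $U_n$ to split $X_n$ into $X_{n+1}$ and $R_n$, with a parameter $\eta_n\le2^{-n}\eta$. We obtain $u^{n+1}=u^n+w^n$ and disjoint open sets $U_{n+1},O_n\Subset U_n$ on which $D^ku^{n+1}$ equals $X_{n+1}$ and $R_n$ respectively. We take $\eta_n$ so small that
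\begin{equation}\label{eq:layer}
 \int_{U_n\setminus(U_{n+1}\cup O_n)}|D^ku^{n+1}|\,dx\le2^{-n}\eta.
\end{equation}
The numbers $\theta_n:=\prod_{i<n}(1-\eta_i)$ decrease and lie in $[1-\eta,1]$, and
\[
 |U_n|=\theta_na_n,\qquad|O_n|=\theta_{n+1}b_n.
\]

The maps $u^n$ converge in $C^{k-1}_\loc$ to a map $u$, which equals $u^n$ near $\R^d\setminus U_n$. Since $AR_n=0$ and $a_nAX_n=P$, \eqref{eq:layer} gives $\int_{U_1}|\A u^n|\,dx\le|P|+\|A\|\eta$. Hence $u\in\BV^\A_\loc(\R^d)$ and
\begin{equation}\label{eq:mass}
 |\A^su|(\R^d)\le|P|+\|A\|\eta.
\end{equation}
Let $\varphi\in C^\infty_c(\R^d;[0,1])$ equal $1$ on $U_1$. As $u-u^1$ is compactly supported in $U_1$, we have $\langle D^ku,\varphi\rangle=X_1\int\varphi\,dx$. Using \eqref{eq:layer} and $|U_n|\to0$, we find
\[
 \langle\sigma_t,\varphi\rangle=a_1X_1-\sum_{n:\,|R_n|\le t}(-1)^{n+1}\theta_{n+1}\,Y+O(\eta),
\]
uniformly in $t$. Now $s_2<s_1<s_4<s_3<\cdots$. For $t=|R_{2j-1}|$ the sum therefore runs over $1\le n\le2j$, and its coefficients add up to a number in $[0,\eta]$. For $t=|R_{2j+2}|$ it contains the one further index $n=2j+2$. Consequently
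\begin{equation}\label{eq:two}
 \langle\sigma_t,\varphi\rangle=
 \begin{cases}
 \frac89M_1+\frac19M_0+O(\eta)&\text{if }t=|R_{2j-1}|,\\[3pt]
 \frac{10}9M_1-\frac19M_0+O(\eta)&\text{if }t=|R_{2j+2}|.
 \end{cases}
\end{equation}
For small $\eta$ the principal value does not exist. This completes (i).

\smallskip
\emph{Step 3: proof of \textup{(ii)}.}
By ellipticity, $\omega:=g\otimes\nu\,\Hd\res J$ is a Radon measure on $\Omega$. Fix $\eta>0$ and $\varphi\in C^\infty_c(\Omega)$ with $|\varphi|\le1$, and let $K:=\supp\varphi$. Up to an $\Hd$-null set, $J$ is covered by the boundaries of countably many Lipschitz epigraphs $G_i$, and $\nu$ is normal to $\partial G_i$ at $\Hd$-almost every point of $J\cap\partial G_i$. Thus
\[
 \omega\res K=\sum_ig_i\otimes D\ca_{G_i},\qquad g_i\in L^1(\Hd\res\partial G_i;V),
\]
with convergence in total variation. Keep finitely many terms and approximate each $g_i$ by some $\psi_i\in C^\infty_c(\R^d;V)$. This gives $z=\sum_i\psi_i\ca_{G_i}\in\BV(\R^d;V)$ with $|D^sz-\omega|(K)<\eta$. In particular $|\A^s(u-z)|(K)\le\|A\|\eta$.

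With $h:=\nabla_\ap z\in L^1$ and $F':=F-h$, we have
\[
 \sigma_t-\omega=\big(D(u-z)-[F']_t\Ld\big)-\big([F'+h]_t-[F']_t-h\big)\Ld+(D^sz-\omega).
\]
Proposition~\ref{prop:local} for $u-z$ and \eqref{eq:truncsum} give
\[
 \limsup_{t\to\infty}|\langle\sigma_t-\omega,\varphi\rangle|\le(46+12)N\|A\|\eta+\eta.
\]
Since $\eta$ is arbitrary, $\sigma_t\to\omega$ in distributions.
\end{proof}

\begin{remark}\label{rmk:constant}
Apply Step 2 to $\A=\mathcal E$, with $M_0=e_1\otimes e_2$ and $M_1=e_2\otimes e_1$. By \eqref{eq:mass}, $\kappa_{\mathcal E}^{-1}|\mathcal E^su|(\R^d)\le1+O(\eta)$. By \eqref{eq:two}, the left-hand side of \eqref{eq:pairs}, for $\B=D$ and the test function $\varphi M_1$, is at least $\frac{10}9-O(\eta)$. So the sharp constant $\kappa_{\mathcal E}^{-1}$ of \eqref{eq:main} is not admissible in \eqref{eq:pairs} on the whole of $\BD$.
\end{remark}

\end{document}
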